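\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\Sk}{{\mathcal S}}

\title{On Extremal $k$-Graphs with Few Pairs of 2-Intersecting Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T(n,\F(k),r)$ be the largest size of a $k$-uniform hypergraph on $n$ vertices in which fewer than $r$ pairs of edges share two or more vertices. Chee and Ling studied $r=2$ for $k\in\{3,4\}$ and left eleven orders open when $k=4$. We give an exact formula for every $k\geq 3$, all large $n$, and all $r\leq 1+\frac{n(n-1)}{(k-1)(k+2)}$, except when $n\equiv 1\pmod{k-1}$ and $r\leq(1+o(1))k^2$. For $k\geq4$, both restrictions on $r$ are essentially necessary, and the excluded cases contain the existence problem for projective planes of infinitely many orders. We settle $r=2$ for every $k$ and all large $n$, and for $k=4$ and every $n$. For larger $r$, we determine $T(n,\F(k),r)$ asymptotically outside $k-2$ transition windows.
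\end{abstract}

\section{Introduction}

By a {\em $k$-graph} we mean a pair $(X,\A)$ in which $X$ is a finite set of {\em points} and $\A$ is a set of $k$-subsets of $X$, called {\em edges} or {\em blocks}. Its {\em order} is $|X|$ and its {\em size} is $|\A|$. Two distinct edges are {\em $2$-intersecting} when they have two or more points in common. For brevity, we call such an unordered pair of edges a {\em conflict}.

Let $k\geq3$, and let $\F(k)$ be the family of $k$-graphs formed by a single conflict. Following Chee and Ling \cite{CL}, who took the notation from Boros et al.\ \cite{BCFY}, we write $T(n,\F(k),r)$ for the largest size of a $k$-graph of order $n$ with fewer than $r$ conflicts. As in \cite{CL}, conflicts of all intersection sizes are counted together. The Tur\'an number $T(n,\F(k),1)$ is the packing number $D(n,k,2)$, which Caro and Yuster \cite{CY} found for every $k$ and all large $n$. Deleting one edge from each conflict shows that
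\begin{equation}\label{trivial}
D(n,k,2)\leq T(n,\F(k),r)\leq D(n,k,2)+r-1.
\end{equation}

Chee and Ling \cite{CL} treated $r=2$ for $k=3$, and for $k=4$ with eleven possible exceptions. When $k=3$, the number of conflicts depends only on how often each pair of points is covered. It is minimized by the well-balanced and nearly well-balanced triple systems of Wei, Ge, and Colbourn \cite{WGC} and Liu and Zhou \cite{LZ}, so this case is essentially known. For $k\geq4$, we know of no exact result with $r\geq2$ and $n$ large beyond \cite{CL}. Kupavskii and Shubin \cite{KS} study the related problem of minimizing the number of pairs of edges that meet in exactly $t$ points. They find the order of magnitude in almost all ranges, and recall that a random $k$-graph is asymptotically optimal when the size is much larger than $n^{k-1}$.

Our main result (Theorem \ref{main}) is that, for every $k\geq3$, all $n\geq n_0(k)$, and $0\leq s\leq\frac{n(n-1)}{(k-1)(k+2)}$,
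\begin{equation}\label{formula}
T(n,\F(k),s+1)=\left\lfloor\frac1k\min\left\{n\left\lfloor\frac{n-1}{k-1}\right\rfloor+(k-1)s,\ \frac{n(n-1)}{k-1}+(k-2)s\right\}\right\rfloor,
\end{equation}
unless $n\equiv1\pmod{k-1}$ and $s$ is below a threshold $\sigma(k)=(1+o(1))k^2$. This threshold is asymptotically best possible, and for $k\geq4$ the upper limit on $s$ is best possible up to an additive constant. Below the threshold, we reduce the problem to a finite one and solve it when $r=2$ or $k\leq4$. We also remove the eleven exceptions of \cite{CL} (Theorem \ref{four}).

Beyond the range of (\ref{formula}), we find $T(n,\F(k),r)$ up to $O(n)$ for $r\leq\binom n2$ (Theorem \ref{window}). For still larger $r$, it is asymptotic to a constant times $n\sqrt r$, and the constant drops each time $r$ passes $n^4,n^6,\dots,n^{2k-4}$. We determine all of these constants (Theorem \ref{stairs}).

\section{Preliminaries on designs and decompositions}

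Unless stated otherwise, $k\geq3$ is fixed, implied constants depend only on $k$, and ``large'' means large in terms of $k$. We put $M(s)=T(n,\F(k),s+1)$ and denote the right-hand side of (\ref{formula}) by $U(s)$. Integers $q,a,J,t$ are defined by
\[
n-1=(k-1)q+a,\quad 0\leq a\leq k-2,\qquad\qquad nq=kJ+t,\quad 0\leq t\leq k-1.
\]

The {\em degree} $d(S)$ of a point or a set of points $S$ is the number of blocks containing it. The {\em shadow} of a set system is the graph of pairs of positive degree, and the {\em leave} is the complement of the shadow. A {\em packing} is a set system in which every pair has degree at most one.

For a graph $W$, let $e(W)$ be its size and $\gcd(W)$ the greatest common divisor of its degrees. A graph $G$ is {\em $W$-divisible} if $e(W)$ divides $e(G)$ and $\gcd(W)$ divides every degree of $G$. A {\em $W$-decomposition} of $G$ partitions its edges into copies of $W$. For complete graphs, the next theorem is due to Wilson \cite{W}.

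\begin{theorem}[Barber, K\"uhn, Lo, and Osthus \cite{BKLO}]\label{dec}
For every graph $W$ there is an $\varepsilon>0$ such that every $W$-divisible graph of sufficiently large order $n$ and minimum degree at least $(1-\varepsilon)n$ has a $W$-decomposition.
\end{theorem}

\begin{theorem}[Caro and Yuster \cite{CY}]\label{cy}
For large $n$, $D(n,k,2)=J-1$ if $a=0$ and $t>0$, and $D(n,k,2)=J$ otherwise.
\end{theorem}

For $k=4$, we use the following parts of two known results.

\begin{theorem}[Brouwer \cite{B}]\label{brouwer}
If $n\equiv0,1,2,3,4$, or $8\pmod{12}$ and $n\neq8$, then $D(n,4,2)=\frac n4\lfloor\frac{n-1}3\rfloor$. For $n=8,10,11,17$, the values of $D(n,4,2)$ are $2,5,6,20$, respectively.
\end{theorem}

\begin{theorem}[Chee and Ling \cite{CL}]\label{cl}
Suppose that $n=8$, or that $n\equiv5,6,7,9,10$, or $11\pmod{12}$ and $n\notin\{10,11,17\}$. Then some $4$-graph of order $n$ and size $D(n,4,2)+1$ has exactly one conflict.
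\end{theorem}

We also need two kinds of auxiliary packings. The first comes from a standard switching argument.

\begin{lemma}\label{switch}
Let $n$ be large, and assign to each of $n$ points an integer $g(x)$ with $1\leq g(x)\leq2k$. If $s,\ell\geq0$ are integers with $\sum_xg(x)=(k-1)s+2\ell$, then there is a packing with $s$ blocks of size $k-1$ and $\ell$ further blocks of size two in which each $x$ has degree $g(x)$.
\end{lemma}

\begin{proof}
The required incidence graph is a bipartite graph with prescribed degrees and no cycle of length two or four. The two degree sums agree, so a bipartite multigraph with these degrees exists. Choose one with the fewest 2-cycles and, subject to this, the fewest 4-cycles.

Suppose that an edge $xB$ lies in a 2-cycle, or that there is no 2-cycle and $xB$ lies in a 4-cycle. The degrees are bounded and there are at least $n$ edges, so some edge $yC$, with $y$ a point, has both ends at distance more than three from $x$ and $B$. Replace $xB,yC$ by $xC,yB$. No cycle of length at most four uses exactly one new edge, and one using both needs a second copy of $xB$. In either case, we contradict the choice of the multigraph.
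\end{proof}

The second kind are the symmetric configurations; see \cite{DFGMP} for a survey of constructions. We need one of every sufficiently large order, and include a proof.

\begin{lemma}\label{config}
Let $\varepsilon>0$, $v\geq v_0(\varepsilon)$, and $2\leq j\leq(1-\varepsilon)\sqrt v$. Then there is a packing with $v$ points and $v$ blocks in which all block sizes and all degrees equal $j$.
\end{lemma}

\begin{proof}
Let $p$ be the least prime with $p^2\geq v$, and let $c=\lceil v/p\rceil\leq p$. By the prime number theorem, $c=(1+o(1))\sqrt v$. In the affine plane of order $p$, take the points on $c$ vertical lines and the lines in $c$ nonvertical parallel classes. Delete $cp-v<p$ points from one vertical line, and as many lines from one class. What remains has an incidence graph with sides $P,Q$ of size $v$, no 4-cycle, and all degrees $c-1$ or $c$.

It suffices to find a $j$-regular spanning subgraph. By the max-flow min-cut theorem, one exists if
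\begin{equation}\label{ore}
e(X,Q\setminus Y)\geq jz\quad\text{whenever $X\subseteq P$, $Y\subseteq Q$, and $z=|X|-|Y|>0$},
\end{equation}
where $e(\cdot,\cdot)$ counts edges between two sets. The inequality is unchanged if we exchange the sides and replace $(X,Y)$ by $(Q\setminus Y,P\setminus X)$. So we may assume $|Y|\leq|P\setminus X|$, which gives $|Y|\leq v/2$.

If $|Y|\leq(c-1-j)z$, then $e(X,Q\setminus Y)\geq(c-1)|X|-c|Y|\geq jz$. Otherwise $|X|>(c-1-j)z\geq4z$. As there is no 4-cycle, $\sum_{x\in X}\binom{e(x,Y)}2\leq\binom{|Y|}2$, and the Cauchy--Schwarz inequality gives
\[
e(X,Y)\leq|X|+|Y|\sqrt{|X|}\leq|X|\bigl(1+\sqrt{v/2}\bigr).
\]
Hence $e(X,Q\setminus Y)\geq|X|(c-2-\sqrt{v/2})\geq|X|\sqrt v/4\geq jz$, and (\ref{ore}) holds.
\end{proof}

Let $\Sk_k$ be the set of integers $s\geq1$ for which some packing with $s$ blocks, all of size $k-1$, has every point degree divisible by $k-1$. Let $\sigma(k)$ be the least integer such that every $s\geq\sigma(k)$ lies in $\Sk_k$.

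\begin{lemma}\label{sigma}
Every member of $\Sk_k$ is at least $k^2-3k+3$. For $k\geq4$, this number lies in $\Sk_k$ if and only if there is a projective plane of order $k-2$. Moreover, $\sigma(k)$ is finite, $\sigma(3)=3$, $\sigma(4)=7$, and $\sigma(k)=(1+o(1))k^2$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Suppose that such a packing has $v$ points of positive degree. Counting incidences gives $s\geq v$, and the blocks through one point give $v\geq(k-1)(k-2)+1$. Both are equalities exactly when all $v$ degrees are $k-1$ and all pairs of these points are covered, that is, for a projective plane. Lemma \ref{config} with $j=k-1$ gives finiteness and the asymptotic upper bound. For $k=3,4$, use the translates of $\{0,1\}$ and $\{0,1,3\}$ in $\mathbb Z_s$.
\end{proof}

\section{Hypergraphs with specified conflicts}

We first bound $M(s)$ from above by adapting Johnson's count \cite{J}, and then reduce the construction of extremal $k$-graphs to that of sparse packings.

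Consider a $k$-graph of order $n$ and size $m$ with at most $s$ conflicts. Let $j(x)$ be the number of conflicts $\{A,B\}$ with $x\in A\cap B$, so that $\sum_xj(x)\leq(k-1)s$. Since $d\leq1+\binom d2$ for every integer $d\geq0$,
\begin{equation}\label{link}
(k-1)d(x)=\sum_{y\neq x}d(xy)\leq n-1+\sum_{\{A,B\}:\,x\in A\cap B}(|A\cap B|-1)\leq n-1+(k-2)j(x).
\end{equation}

\begin{lemma}\label{upper}
For all $n$ and $s$, we have $M(s)\leq U(s)$. If $a=0$, $s\geq1$, and $kM(s)=nq+(k-2)s$, then $s\in\Sk_k$.
\end{lemma}

\begin{proof}
Summing (\ref{link}) gives $km\leq\frac{n(n-1)}{k-1}+(k-2)s$. Since $d(x)$ is an integer, (\ref{link}) also gives $d(x)\leq q+j(x)$, and so $km\leq nq+(k-1)s$.

In the stated case of equality, there are exactly $s$ conflicts, each has an intersection of size $k-1$, and every pair has degree one or two. The $s$ intersections therefore form a packing, in which $x$ has degree $j(x)$. Equality in (\ref{link}) shows that $k-1$ divides $j(x)$.
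\end{proof}

Two blocks meeting in $k-1$ points have shadow $K^-=K_{k+1}-e$. This graph has $k-1$ vertices of degree $k$ and two of degree $k-1$. Its size is
\[
f=\frac{(k-1)(k+2)}2=2\binom k2-\binom{k-1}2.
\]
If $K_n$ contains $s$ copies of $K^-$ and $b$ copies of $K_k$, all edge-disjoint, then we get a $k$-graph of size $2s+b$ with exactly $s$ conflicts.

As in \cite{CY}, we remove a sparse graph to correct the divisibility and decompose the rest. To control $s$, we pass through a graph that can be decomposed in two ways. Devices of this kind appear in \cite{CYlist,CR}.

\begin{lemma}\label{W}
Some graph $W$ with $\gcd(W)=k-1$ has both a $K_k$-decomposition and a $K^-$-decomposition.
\end{lemma}

\begin{proof}
Take a large $p\equiv1\pmod{2f\binom k2}$, and delete from $K_p$ the edges of $k+2$ vertex-disjoint copies of $K_k$. The degrees are now $p-1$ and $p-k$, with greatest common divisor $k-1$. We deleted $(k+2)\binom k2=kf$ edges, so the size is still divisible by $\binom k2$ and by $f$. Since $\gcd(K^-)=1$, Theorem \ref{dec} gives both decompositions.
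\end{proof}

Fix such a $W$, and let $N=e(W)/f$. Note that $\binom k2$ divides $Nf$.

An {\em $(s,\ell)$-skeleton} is a packing on $n$ points, consisting of $s$ blocks of size $k-1$ ({\em cores}) and $\ell$ further blocks of size two ({\em links}), in which every point has degree congruent to $a$ modulo $k-1$. The cores will become the intersections of conflicts, and the links will form the leave.

\begin{lemma}\label{complete}
Let $n$ be large in terms of $k$ and $\Delta$, and suppose that there is an $(s',\ell)$-skeleton with all degrees at most $\Delta$. Let $s\geq s'$ with $s\equiv s'\pmod N$. If $\binom n2-sf-\ell$ is a nonnegative multiple of $\binom k2$, then
\[
\binom k2M(s)\geq\binom n2+s\binom{k-1}2-\ell.
\]
\end{lemma}

\begin{proof}
Start with the shadow of the skeleton. For each core in turn, choose two points outside it that have no neighbor in it and have been chosen fewer than $4\Delta$ times, and join both to the whole core. All degrees stay at most $5k\Delta$, and at most $2s'/(4\Delta)\leq n/4$ points are ever chosen $4\Delta$ times, so the choice is always possible. The result is an edge-disjoint union of $s'$ copies of $K^-$ and the $\ell$ links.

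Let $G$ be its complement. Because $k\equiv1\pmod{k-1}$, all degrees of $G$ are divisible by $k-1$. Also, $e(G)=\binom n2-s'f-\ell$ is a multiple of $\binom k2$ and is at least $(s-s')f$. Remove a bounded number of vertex-disjoint copies of $K_k$ to round $e(G)$ down to a multiple of $e(W)$. By Theorem \ref{dec}, the rest decomposes into $\lfloor e(G)/e(W)\rfloor\geq(s-s')/N$ copies of $W$. Decompose $(s-s')/N$ of them into copies of $K^-$ and the others into copies of $K_k$.

We now have $s$ copies of $K^-$ and $(\binom n2-sf-\ell)/\binom k2$ copies of $K_k$, all edge-disjoint, and the bound follows.
\end{proof}

\section{\boldmath Determining $T(n,\F(k),r)$ for $r\leq1+\binom n2/f$}

Throughout this section, $0\leq s\leq\binom n2/f$. The slacks in the two bounds defining $U(s)$ are measured by the nonnegative integers
\[
\ell(s)=\binom n2+s\binom{k-1}2-\binom k2U(s),\qquad\tau(s)=nq+(k-1)s-kU(s).
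\]
Eliminating $U(s)$ gives
\begin{equation}\label{identity}
(k-1)s+2\ell(s)=an+(k-1)\tau(s).
\end{equation}
If $s<an/(k-1)$, the minimum in (\ref{formula}) is its first term, and $\tau(s)<k$. If $s\geq an/(k-1)$, it is the second term. Then $\ell(s)$ is the least nonnegative residue of $\binom n2-sf$ modulo $\binom k2$, and so has period $N$ in $s$.

For large $n$, the number $\binom n2-sf-\ell(s)=\binom k2(U(s)-2s)$ is nonnegative. In the first case this is because $s<n$, and in the second because $\binom n2-sf\geq0$. By Lemmas \ref{upper} and \ref{complete}, to prove $M(s)=U(s)$ it is therefore enough to find an $(s',\ell(s))$-skeleton of bounded degree with $s'\leq s$ and $s'\equiv s\pmod N$.

\subsection{\boldmath The case $n\not\equiv1\pmod{k-1}$}

\begin{lemma}\label{apos}
If $a>0$ and $n$ is large, then $M(s)=U(s)$.
\end{lemma}

\begin{proof}
Let $s_1=\lceil an/(k-1)\rceil$. If $s<s_1$, put $s'=s$. Otherwise, choose $s'\equiv s\pmod N$ with $s_1\leq s'<s_1+N$. In both cases $\ell(s')=\ell(s)$, and the remarks above and (\ref{identity}) give $\tau(s')\leq N+k+1\leq n$. Prescribe degree $a+k-1$ at $\tau(s')$ points and degree $a$ at the others. By (\ref{identity}), Lemma \ref{switch} supplies the skeleton.
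\end{proof}

\subsection{\boldmath The case $n\equiv1\pmod{k-1}$}

Here $\ell(s)<\binom k2$. By (\ref{identity}), $\delta(s)=2\ell(s)/(k-1)$ is an integer with $0\leq\delta(s)\leq k-1$.

\begin{lemma}\label{trade}
Let $a=0$ and $s+\delta(s)\in\Sk_k$. If $n$ is large in terms of $k$ and $s$, then there is an $(s,\ell(s))$-skeleton.
\end{lemma}

\begin{proof}
Take a packing with $s+\delta(s)$ blocks as in the definition of $\Sk_k$, and add isolated points to reach order $n$. Select $\delta(s)$ blocks through a point $x$ of positive degree.

If $k$ is odd, replace each selected block by a perfect matching on its points. If $k$ is even, then so is $\delta(s)$, and we treat the selected blocks in pairs $B,B'$. Choose distinct $y,z\in B\setminus\{x\}$, and replace $B,B'$ by $\{x,y\}$, $\{x,z\}$, and perfect matchings on $B\setminus\{x,y,z\}$ and $B'\setminus\{x\}$.

No point changes its degree, so the number of links is $(k-1)\delta(s)/2=\ell(s)$.
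\end{proof}

\begin{corollary}\label{azero}
If $a=0$, $s\geq\sigma(k)$, and $n$ is large, then $M(s)=U(s)$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{trade} to the $s'\equiv s\pmod N$ with $\sigma(k)\leq s'<\sigma(k)+N$. The skeleton has boundedly many blocks.
\end{proof}

\subsection{\boldmath Remaining small values of $r$}

Let $a=0$, so that $nq\equiv-n(n-1)\pmod k$. The formula can fail below $\sigma(k)$. If $k\geq4$, $n\equiv1\pmod{k(k-1)}$, and $s=k(k-3)$, then $kU(s)=nq+(k-2)s$ but $s\notin\Sk_k$, so $M(s)<U(s)$ by Lemma \ref{upper}. Thus $\sigma(k)$ cannot be replaced by any integer below $k^2-3k+1$. The next result shows why a closed formula for all smaller $s$ is not to be expected.

\begin{theorem}\label{plane}
Let $k\geq4$ and $s=k^2-3k+3$. Let $n$ be large, with $n\equiv1\pmod{k-1}$ and $n(n-1)\equiv-6\pmod k$. Then $M(s)=U(s)$ if and only if there is a projective plane of order $k-2$.
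\end{theorem}

\begin{proof}
The congruences give $kU(s)=nq+(k-2)s$, so $\delta(s)=0$. By Lemmas \ref{upper} and \ref{trade}, $M(s)=U(s)$ if and only if $s\in\Sk_k$. Now apply Lemma \ref{sigma}.
\end{proof}

The congruences are solvable whenever $k$ divides a number of the form $u^2-u+6$. For example, the value of $T(n,\F(26),602)$ for large $n\equiv551\pmod{650}$ decides whether there is a projective plane of order $24$.

For each $k$, however, only a finite problem remains. Call $(\B,H)$ an {\em $s$-seed} if $\B$ is a $k$-graph with at most $2s$ blocks and at most $s$ conflicts, and $H$ is a graph that contains the shadow of $\B$, has at most $(2s+2)\binom k2$ edges, and has all degrees divisible by $k-1$. Its {\em value} is $k|\B|-2e(H)/(k-1)$. Up to isomorphism and isolated points, there are finitely many $s$-seeds.

\begin{lemma}\label{seed}
Let $a=0$, $s<\sigma(k)$, and $n$ be large. Then $kM(s)-nq$ is the largest value of an $s$-seed that is congruent to $-nq$ modulo $k$. In particular, it depends on $n$ only through $n$ modulo $k$.
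\end{lemma}

\begin{proof}
If a seed has value $\gamma\equiv-nq\pmod k$, then $K_n-H$ is $K_k$-divisible. Adding the blocks of a $K_k$-decomposition of $K_n-H$ to $\B$ gives $(nq+\gamma)/k$ blocks and no new conflict.

Conversely, in an extremal $k$-graph let $\B$ consist of the blocks that are in conflicts, and let $H$ be the leave of the other blocks. The degrees of $H$ are divisible by $k-1$, and $k|\B|-2e(H)/(k-1)=kM(s)-nq$. This exceeds $-2k$ by Theorem \ref{cy}, which gives the required bound on $e(H)$.
\end{proof}

\subsection{Assembling the cases}

Lemma \ref{apos} and Corollary \ref{azero} prove our main result.

\begin{theorem}\label{main}
For every $k\geq3$ there is an $n_0$ such that the following holds for all $n\geq n_0$ and $1\leq r\leq1+\frac{n(n-1)}{(k-1)(k+2)}$. If $n\not\equiv1\pmod{k-1}$ or $r>\sigma(k)$, then
\[
T(n,\F(k),r)=\left\lfloor\frac1k\min\left\{n\left\lfloor\frac{n-1}{k-1}\right\rfloor+(k-1)(r-1),\ \frac{n(n-1)}{k-1}+(k-2)(r-1)\right\}\right\rfloor.
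\]
In the remaining cases, $T(n,\F(k),r)$ is given by Lemma \ref{seed}.
\end{theorem}

\section{\boldmath Determining $T(n,\F(k),r)$ when $r=2$ or $k\leq4$}

\subsection{\boldmath The case $r=2$}

\begin{theorem}\label{two}
For every $k\geq3$ and all large $n$,
\[
T(n,\F(k),2)=\begin{cases}
J+1&\text{if $a>0$ and $t>0$,}\\
J-1&\text{if $a=0$ and $0<t<(k-1)/2$,}\\
J&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{proof}
If $a>0$, then $M(1)=U(1)=\lceil nq/k\rceil$ by Lemma \ref{apos}. Let $a=0$. Now (\ref{link}) gives $d(x)\leq q$ for every $x$, so $M(1)\leq J$. By Theorem \ref{cy}, it remains to show, for $t>0$, that $M(1)=J$ if and only if $2t\geq k-1$.

Suppose that $M(1)=J$. An extremal $k$-graph then has exactly one conflict $\{A,B\}$. Put $I=A\cap B$, $i=|I|$, and $Z=\{x\notin I:d(x)<q\}$. Since $\sum_x(q-d(x))=t$, we have $|Z|\leq t$. The degree of $x$ in the leave is $(k-1)(q-d(x))$, plus $i-1$ if $x\in I$. So every edge of the leave lies in $I\cup Z$, and none lies in $I$. A point of $I$ shows that $|Z|\geq i-1\geq1$. A point of $Z$ then shows that $k-1\leq|Z|-1+i\leq2t$.

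Conversely, let $2t\geq k-1$. Note that $t(k-1)=n(n-1)-k(k-1)J$ is even. Take blocks $A,B$ whose intersection $I$ has size $i=\min\{t+1,k-1\}$, and a set $Z$ of $t$ other points. Define a graph $L$ as follows.
\begin{itemize}
\item If $t\leq k-2$, join all of $I$ to all of $Z$, and put a $(k-2-t)$-regular graph on $Z$. Such a graph exists because $k-2-t\leq t-1$ and $t(k-2-t)$ is even.
\item If $t=k-1$, then $t$ is even. Join $I$ to $Z$ by a complete bipartite graph minus a perfect matching, and put a perfect matching on $Z$.
\end{itemize}
In $L$, the points of $I$ have degree $i-1$ and those of $Z$ have degree $k-1$. The union $H$ of $L$ and the shadow of $\{A,B\}$ has all degrees divisible by $k-1$, and $2e(H)=(k-1)(2k+t)$. Hence $(\{A,B\},H)$ is a 1-seed of value $-t$, and Lemma \ref{seed} gives $M(1)\geq J$.
\end{proof}

For $k=4$, no restriction on $n$ is needed.

\begin{theorem}\label{four}
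For all $n\geq4$,
\[
T(n,\F(4),2)=\begin{cases}
D(n,4,2)+1&\text{if $n\equiv5,6,7,9,10,11\pmod{12}$ and $n\notin\{10,11\}$, or $n=8$,}\\
D(n,4,2)&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{proof}
The first case follows from (\ref{trivial}) and Theorem \ref{cl}, unless $n=17$. For $n=17$, take the $20$ lines of the affine plane of order four, and add a block made of a new point and three collinear points. This creates exactly one conflict.

If $n\equiv0,1,2,3,4,8\pmod{12}$ and $n\neq8$, then $4$ divides $nq$, and Lemma \ref{upper} and Theorem \ref{brouwer} give $M(1)\leq\lfloor(nq+3)/4\rfloor=D(n,4,2)$.

It remains to exclude size $m=6$ for $n=10$ and size $m=7$ for $n=11$. With at most one conflict,
\[
\sum_x\binom{d(x)}2=\sum_{\{A,B\}}|A\cap B|\leq\binom m2+2.
\]
For $n=10$, the left side is at least $18$ by convexity, while the right side is $17$. For $n=11$, both bounds equal $23$. So all degrees are at most three, two blocks $A,B$ share three points, and any other two blocks share exactly one. At least two of the five remaining blocks miss $A\cap B$. Both contain the point of $A\setminus B$ and the point of $B\setminus A$, which gives a second conflict.
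\end{proof}

\subsection{\boldmath The case $k\in\{3,4\}$}

\begin{theorem}\label{smallk}
Let $k\in\{3,4\}$, let $n$ be large, and let $0\leq s\leq\binom n2/f$. Then $M(s)=U(s)-1$ if
\begin{enumerate}
\item[\rm(i)] $k=3$, $n\equiv5\pmod6$, and $s\in\{0,2\}$;
\item[\rm(ii)] $k=4$, $n\equiv1,4\pmod{12}$, and $s\in\{2,3,4,6\}$; or
\item[\rm(iii)] $k=4$, $n\equiv7,10\pmod{12}$, and $s\in\{0,1,2,3,5\}$.
\end{enumerate}
In all other cases, $M(s)=U(s)$.
\end{theorem}

\begin{proof}
By Theorems \ref{cy}, \ref{main}, and \ref{two}, we may assume that $a=0$ and $2\leq s<\sigma(k)$. Let $\gamma=kM(s)-nq$. Lemmas \ref{sigma} and \ref{upper} give $\gamma<(k-2)s$. For $k=3$, this forces $M(2)=M(1)=J$, as claimed. For $k=4$, the claim is that $\gamma$ takes the following values.
\[
\begin{array}{c|rrrrr}
s&2&3&4&5&6\\\hline
n\equiv1,4\pmod{12}&0&0&4&8&8\\
n\equiv7,10\pmod{12}&-2&2&6&6&10
\end{array}
\]
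We have $\gamma\equiv0\pmod4$ in the first row and $\gamma\equiv2\pmod4$ in the second. So the upper bounds follow from $\gamma<2s$, once we show that $\gamma\leq\binom s2$ for $s\leq3$.

By (\ref{link}), $d(x)-q\leq\lfloor2j(x)/3\rfloor\leq\binom{j(x)}2$. If no pair lies in three blocks, the intersections of different conflicts share at most one point, and summing gives $\gamma\leq\binom s2$. Otherwise $s=3$, and all conflicts are among three blocks. Only their common points, of which there are at most three, can have $d(x)>q$. Such a point satisfies $3(d(x)-3)+4\leq n-1$, so $d(x)\leq q+1$. Hence $\gamma\leq3$.

For the lower bounds, Lemma \ref{complete} turns an $(s,\ell)$-skeleton into the bound $\gamma\geq2s-2\ell/3$ in the row with the matching residue. We use the following skeletons.
\[
\begin{array}{c|c|l|l}
s&\gamma&\text{cores}&\text{links}\\\hline
3&2&126,\ 135,\ 234&14,\ 25,\ 36,\ 47,\ 57,\ 67\\
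4&6&126,\ 135,\ 234,\ 456&14,\ 25,\ 36\\
4&4&126,\ 135,\ 234,\ 456&17,\ 27,\ 37,\ 48,\ 58,\ 68
\end{array}
\]
Lemma \ref{trade}, with $\delta(s)=2$, gives $(s,\gamma)=(5,8)$ and $(6,10)$. The other entries follow because $M(1)=J$ and $M$ is nondecreasing.
\end{proof}

\section{\boldmath Determining $T(n,\F(k),r)$ asymptotically for larger $r$}

For a block $A$, let $c(A)$ be the number of blocks in conflict with $A$, and let $w(A)=\sum_\pi1/d(\pi)$, the sum being over the pairs $\pi\subset A$. The weights $w(A)$ add up to the size of the shadow. So a $k$-graph with at most $s$ conflicts satisfies
\begin{equation}\label{sums}
\sum_Ac(A)\leq2s,\qquad\sum_Aw(A)\leq\binom n2.
\end{equation}

\subsection{\boldmath The case $r\leq1+\binom n2$}

For $1\leq j\leq k+1$, a {\em $j$-cluster} consists of $j$ distinct $k$-subsets of a $(k+1)$-set. It has $\binom j2$ conflicts. Its shadow is $K_k$ if $j=1$, $K^-$ if $j=2$, and $K_{k+1}$ if $j\geq3$. Let $e_j$ be the size of this shadow, and let $\psi_k$ be the piecewise linear function on $[0,1]$ whose graph joins the points $P_j=(\binom j2/e_j,\,j/e_j)$ in order.

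\begin{theorem}\label{window}
For $0\leq s\leq\binom n2$, we have $0\leq\binom n2\psi_k\bigl(s/\binom n2\bigr)-T(n,\F(k),s+1)=O(n)$.
\end{theorem}

\begin{proof}
Let $w_j=e_j/j$ for $j\leq k+1$, and $w_{k+1+u}=(k-u)/2$ for $u\geq1$. The differences $\beta_j=w_j-w_{j+1}$ are
\[
\beta_1=\frac{(k-1)(k-2)}4,\quad\beta_2=\frac{(k+3)(k-2)}{12},\quad\beta_j=\frac{k(k+1)}{2j(j+1)}\ \ (3\leq j\leq k),\quad\beta_j=\frac12\ \ (j\geq k).
\]
They are positive and nonincreasing, so the sequence $(w_j)$ is convex. We claim that $w(A)\geq w_j$ whenever $c(A)=j-1$.

Suppose first that $j\leq k+1$. For each block in conflict with $A$, choose a point of $A$ that it misses, and let $\mu_x$ be the number of times $x$ is chosen. Then
\[
w(A)\geq\sum_{\{x,y\}\subset A}\frac1{j-\mu_x-\mu_y}.
\]
The right side is convex and symmetric in the $\mu_x$. Among nonnegative integers with sum $j-1\leq k$, it is therefore least when every $\mu_x$ is $0$ or $1$. It then equals the weight of a block in a $j$-cluster, which is $e_j/j$ by symmetry.

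If $j=k+1+u$, then $\sum_{\pi\subset A}d(\pi)\leq\binom k2+(k+u)\binom{k-1}2\leq\binom k2(k-1)(1+u/k)$. The Cauchy--Schwarz inequality gives $w(A)\geq\frac k2(1+u/k)^{-1}\geq w_j$, proving the claim.

By convexity, $w(A)\geq w_i-\beta_i(c(A)+1-i)$ for $1\leq i\leq k$. With (\ref{sums}), this gives, for every $s\geq0$,
\begin{equation}\label{lines}
\bigl(w_i+(i-1)\beta_i\bigr)M(s)\leq\binom n2+2\beta_is.
\end{equation}
This says that the point $(s,M(s))/\binom n2$ lies on or below the line $P_iP_{i+1}$, and the upper bound follows.

For the lower bound, use Theorem \ref{dec} to fix $p$ such that $K_p$ has $K_k$-, $K^-$-, and $K_{k+1}$-decompositions, and to decompose a complete graph on $n-O(1)$ of the points into $b$ copies of $K_p$. Choose $i$ and $\theta\in[0,1]$ such that $\theta P_i+(1-\theta)P_{i+1}$ has first coordinate $s/\binom n2$. Fill $\lfloor\theta b\rfloor$ of the copies with $i$-clusters and $\lfloor(1-\theta)b\rfloor$ with $(i+1)$-clusters. This gives at most $s$ conflicts and the required size.
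\end{proof}

\begin{corollary}\label{sharp}
If $k\geq4$, $n$ is large, and $s\geq\binom n2/f+12$, then $M(s)<U(s)$.
\end{corollary}

\begin{proof}
Here $U(s)$ is the integer part of the bound (\ref{lines}) for $i=1$. The bounds for $i=1$ and $i=2$ agree at $s=\binom n2/f$. Their slopes are $\frac{k-2}k$ and $\frac{f-2}{2f-1}$, which differ by at least $\frac3{34}>\frac1{12}$.
\end{proof}

\subsection{\boldmath The case $r/n^2\to\infty$}

Let $\varphi(j)=\sqrt{\binom j2}$, and for $2\leq h\leq k-1$ put
\[
\kappa_h=\binom k2-\binom h2+\sqrt{\binom h2}.
\]
These constants come from an extremal problem on linear spaces. A {\em linear space} is a finite set with a family of subsets of size at least two, called {\em lines}, such that any two points lie on exactly one line. A set of points {\em generates} the space if every point is reached by repeatedly adjoining the line through two points already present.

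\begin{lemma}\label{linear}
If a linear space on $k$ points is not generated by any $k-h+1$ points, then $\sum_L\varphi(|L|)\geq\kappa_h$, where $L$ runs over the lines.
\end{lemma}

\begin{proof}
Let $g(j)=\binom j2-\varphi(j)$. For $j\geq1$, let
\[
u(j)=\varphi(j+1)-\varphi(j)=\frac j{\varphi(j+1)+\varphi(j)}.
\]
Since $\varphi(j+1)^2+\varphi(j)^2=j^2$, we have $2/3<1/\sqrt2\leq u(j)\leq1$. So $g(j+1)-g(j)=j-u(j)$ is nonnegative and nondecreasing.

Define the {\em nullity} $\nu$ of a linear space as the number of points minus the least size of a generating set. Our space has $\nu\leq h-2$ and $\sum_L\binom{|L|}2=\binom k2$. It therefore suffices to prove that every linear space satisfies $\sum_Lg(|L|)\leq g(\nu+2)$. We use induction on the number of points. Call a line {\em long} if it has at least three points. If no line is long, the sum is zero.

Otherwise, choose a point $x$ on a long line, and if possible on exactly one. Let $L_1,\dots,L_b$ be the long lines through $x$, with $|L_i|=j_i+1$. Delete $x$. Any generating set of the smaller space generates the original one, so the smaller space has nullity at most $\nu-1$. The deletion lowers $\sum_Lg(|L|)$ by $\sum_i(j_i-u(j_i))$. By induction, it remains to show that
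\begin{equation}\label{step}
\sum_{i=1}^b\bigl(j_i-u(j_i)\bigr)\leq\nu+1-u(\nu+1).
\end{equation}
The space is generated by $x$ and one further point on each line through $x$, so $\nu\geq\sum_i(j_i-1)$. This proves (\ref{step}) when $b=1$.

If $b\geq2$, then no point is on exactly one long line, and we can save generators. Start with the generator $x$ and no marked lines. While some $L_i$ is unmarked, choose $y\in L_i\setminus\{x\}$ and two further points $z,z'$ on another long line through $y$. Make $z$ a generator if the line $xz$ is unmarked, and do the same for $z'$. Then mark the three distinct lines $xz$, $xz'$, and $L_i$. All marked lines are generated, and $L_i$ has cost no generator. There are at least $b/3$ such steps. After adding one point on each unmarked line through $x$, we obtain $\nu\geq\sum_i(j_i-1)+b/3$. The left side of (\ref{step}) is therefore at most $\nu$, while the right side is at least $\nu$.
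\end{proof}

We now attach a linear space to almost every block of a large $k$-graph. The argument is in the spirit of F\"uredi's delta-system method \cite{F}, which is applied to supersaturation in \cite{KS}.

\begin{lemma}\label{many}
Let $2\leq h\leq k-1$ and $m/n^{k-h+1}\to\infty$. Then every $k$-graph of order $n$ and size $m$ has at least $(1-o(1))\kappa_h^2m^2/n^2$ conflicts.
\end{lemma}

\begin{proof}
Put $\lambda=m/n^2$. We may assume that the number $s$ of conflicts is $O(\lambda m)$. Fix $\eta>0$ with $\eta k(1+5^{2^k})<1$, and let
\[
\omega=(m/n^{k-h+1})^\eta,\qquad\theta_i=\lambda\omega^{-5^i}\quad(0\leq i\leq2^k).
\]
Call a pair $\pi$ {\em moderate} if $\lambda/\omega\leq d(\pi)\leq\lambda\omega$. Call a set $S$ of at least two points {\em $i$-heavy} if $d(S)\geq\theta_i$. A moderate pair is $i$-heavy for every $i$. Since $\sum_{S\supseteq\pi}d(S)\leq2^kd(\pi)$, it lies in at most $R_i=2^k\omega^{1+5^i}$ sets that are $i$-heavy.

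By the pigeonhole principle, each block $A$ has an index $i=i(A)<2^k$ such that every $(i+1)$-heavy subset of $A$ is $i$-heavy. We set aside three classes of blocks in turn. All degrees continue to refer to the whole $k$-graph.

\begin{enumerate}
\item[(i)] {\em Blocks containing a pair that is not moderate.} Pairs of small degree account for at most $n^2\lambda/\omega$ blocks, and pairs of large degree for at most $2s/(\lambda\omega-1)$. The total is $O(m/\omega)$.

\item[(ii)] {\em Blocks $A$ containing two $i(A)$-heavy sets that share a pair but whose union is not $i(A)$-heavy.} The union has degree below $\theta_{i(A)+1}$, so there are at most $\sum_in^2R_i^2\theta_{i+1}=O(m/\omega)$ such blocks. In every remaining block $A$, the maximal $i(A)$-heavy subsets are the lines of a linear space on $A$.

\item[(iii)] {\em Blocks whose linear space is generated by $k-h+1$ points.} Once the index $i$ and the generators are chosen, each further point lies in an $i$-heavy set through a moderate pair of earlier points, so it has $O(R_i)$ possibilities. There are thus $O(n^{k-h+1}R_{2^k}^k)=o(m)$ such blocks.
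\end{enumerate}

Let $A$ be one of the $(1-o(1))m$ remaining blocks. For each of its lines $L$, let $c_L\geq\lambda/\omega$ be the number of blocks that meet $L$ in at least two points. Every pair in $L$ has degree at most $c_L$, so $w(A)\geq\sum_L\binom{|L|}2/c_L$.

If $B=A$, or if $B$ is counted by two of the $c_L$, then $A\cap B$ lies in no line and so has degree below $\theta_{i(A)+1}\leq\lambda\omega^{-5}$. There are at most $2^k\lambda\omega^{-5}$ such blocks $B$. Hence $c(A)\geq(1-2^k\omega^{-4})\sum_Lc_L$.

The Cauchy--Schwarz inequality and Lemma \ref{linear} now give $c(A)w(A)\geq(1-o(1))\kappa_h^2$, uniformly in $A$. By (\ref{sums}) and the Cauchy--Schwarz inequality again,
\[
2s\binom n2\geq\Bigl(\sum_A\sqrt{c(A)w(A)}\Bigr)^2\geq(1-o(1))\kappa_h^2m^2.\qedhere
\]
\end{proof}

Equality holds in Lemma \ref{linear} when one line has $h$ points and all others have two. The matching construction gives every block this structure.

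\begin{lemma}\label{few}
Let $2\leq h\leq k-1$ and $\rho=k-h+2$. There is a $k$-graph of order $n$ and size $\Theta(n^\rho)$ in which the proportion of pairs of blocks that are conflicts is at most $(1+o(1))\kappa_h^2/\binom n2$. For $h=2$, the complete $k$-graph has this property.
\end{lemma}

\begin{proof}
In the complete $k$-graph, the proportion is at most $\binom k2\binom{n-2}{k-2}/\binom nk=\kappa_2^2/\binom n2$.

Let $h\geq3$. After discarding $O(1)$ points, we may assume by Theorem \ref{dec} that some family $\PP$ of $h$-sets covers every pair exactly once. A {\em candidate} is a $k$-set that contains one member of $\PP$, its {\em base}, and meets every other member in at most two points. The number of candidates is $Q=(1-o(1))|\PP|\binom{n-h}{k-h}=\Theta(n^\rho)$. A candidate has $z=\binom k2-\binom h2$ {\em outer pairs}, those not contained in its base. They lie in $z$ distinct members of $\PP$. We say that the candidate {\em uses} these members and its base.

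Color the members of $\PP$ independently, red with probability $\alpha=\varphi(h)/\kappa_h$ and blue with probability $1-\alpha=z/\kappa_h$. Keep a candidate if its base is red and the other members it uses are blue. This has probability $\beta=\alpha(1-\alpha)^z$. All but $O(n^{2\rho-1})$ pairs of candidates use no common member. By Chebyshev's inequality, we keep $(1+o(1))\beta Q$ candidates with probability $1-o(1)$.

Two kept candidates in conflict have the same base or a common outer pair. Each member of $\PP$ is the base of at most $(1+o(1))\binom h2Q/\binom n2$ candidates. Each pair is an outer pair of at most $(1+o(1))zQ/\binom n2$ candidates, because the numbers of members of $\PP$ meeting a pair in no point and in one point are the same for all pairs. In both cases, only $O(n^{\rho-3})$ of these candidates contain any further prescribed point.

Consequently, with $O(n^{2\rho-3})$ exceptions, two candidates with a common base or outer pair use just one common member. Both are then kept with probability $\beta^2/\alpha$ or $\beta^2/(1-\alpha)$, respectively. The expected number of conflicts is therefore at most
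\[
(1+o(1))\frac{\beta^2Q^2}{2\binom n2}\left(\frac{\binom h2}\alpha+\frac{z^2}{1-\alpha}\right)=(1+o(1))\frac{(\beta Q)^2}2\cdot\frac{\kappa_h^2}{\binom n2}.
\]
For each fixed $\varepsilon>0$, Markov's inequality shows that the number of conflicts is at most $1+\varepsilon$ times this bound with probability at least $\varepsilon/(1+\varepsilon)$. So some coloring has both required properties.
\end{proof}

\begin{theorem}\label{stairs}
For every $k\geq3$ there is a $c_k>0$ with the following property. If $2\leq h\leq k-1$, $r/n^{2(k-h)}\to\infty$, and $r\leq c_kn^{2(k-h)+2}$, then
\[
T(n,\F(k),r)=(1+o(1))\,\frac{n\sqrt r}{\binom k2-\binom h2+\sqrt{\binom h2}}.
\]
Moreover, $T(n,\F(k),r)=(1+o(1))\min\{n\sqrt r/\binom k2,\binom nk\}$ whenever $r/n^{2k-4}\to\infty$.
\end{theorem}

\begin{proof}
The upper bounds follow from Lemma \ref{many}. For the lower bounds, fix $\varepsilon>0$ and let $m=\lfloor(1-\varepsilon)n\sqrt r/\kappa_h\rfloor$. In the last assertion, take $h=2$ and replace $m$ by $\binom nk$ if that is smaller. If $c_k$ is small enough, the $k$-graph of Lemma \ref{few} has at least $m$ blocks. Choose $m$ of them uniformly at random. The expected number of conflicts is at most $(1+o(1))\kappa_h^2m^2/n^2<r$.
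\end{proof}

The last assertion is the analogue of the known result on random $k$-graphs mentioned in the introduction. For $h\geq3$ we have $\kappa_h<\binom k2$, so random $k$-graphs are not optimal in the other ranges.

\section{Conclusion}

By Theorem \ref{cy}, Theorem \ref{two} can be restated in terms of packing numbers.

\begin{corollary}
Let $k\geq3$ and $n$ be large, and let $t$ be the least nonnegative residue of $n\lfloor\frac{n-1}{k-1}\rfloor$ modulo $k$. Then
\[
T(n,\F(k),2)=\begin{cases}
D(n,k,2)+1&\text{if $n\not\equiv1\pmod{k-1}$ and $t\geq1$,}\\
D(n,k,2)+1&\text{if $n\equiv1\pmod{k-1}$ and $t\geq(k-1)/2$,}\\
D(n,k,2)&\text{otherwise.}
\end{cases}
\]
\end{corollary}

Two statements in the concluding section of \cite{CL} need amendment. For $k=3$ and $n\equiv4,5\pmod6$, the value is $D(n,3,2)+1$ rather than $D(n,3,2)$, as the constructions in that paper already show. For $k=4$ and $n=12,13$, the values are the packing numbers $9$ and $13$ rather than $8$ and $11$.

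Three matters are left open. First, we give no explicit bound on $n_0$, which comes from Theorem \ref{dec}. Second, when $k\geq5$, $n\equiv1\pmod{k-1}$, and $3\leq r\leq\sigma(k)$, we have in general only the finite procedure of Lemma \ref{seed}; Theorem \ref{plane} shows what a closed formula would have to decide. Third, the leading constant of $T(n,\F(k),r)$ is not determined here in parts of the windows $r=\Theta(n^{2i})$, $1\leq i\leq k-2$. Theorems \ref{window} and \ref{stairs} cover an initial segment of each.

\end{document}
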